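\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{The Optimal Constant in the Property of Rapid Decay \\ for Free Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constant in Haagerup's inequality for the unimodular orthogonal and unitary free quantum groups, as soon as the size $N$ of the fundamental corepresentation exceeds an absolute constant. Elements of length $n$ then satisfy $\nm f\le (n+1)\nm f_2$, and equality occurs for every $n$. For the remaining values of $N\ge 3$ we improve the known bounds. As an application we compute the exact norms of the Sobolev embeddings.

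MSC 2020: 46L67 (46L05, 43A15)
\end{abstract}

Haagerup showed in \cite{Haa} that an element $f$ of the reduced $C^*$-algebra of a free group, supported on words of length $n$, satisfies
\[ \nm f\le (n+1)\nm f_2 . \]
His proof splits the multiplication by $f$ into $n+1$ operators, according to the number of cancelled letters, and bounds each of them by $\nm f_2$. Bo\.zejko \cite{Boz} obtained the same inequality for free semicircular systems, where it is sharp.

Vergnioux \cite{Ver} extended the Property of Rapid Decay (Property RD) to discrete quantum groups. He proved that the duals of the free quantum groups $A_o(Q)$ and $A_u(Q)$, with $Q$ of size $N\ge3$, have this property exactly when they are unimodular. Denote in that case by $K_n$ the best constant such that $\nm f\le K_n\nm f_2$ for all $f$ of length $n$. Characters show that $K_n\ge n+1$, and Vergnioux's argument gives $K_n\le C_N(n+1)$, see \cite[thm.~6.2]{Bra12}. For the orthogonal family, Brannan \cite{Bra14} showed that $C_N$ can be chosen to tend to $1$ as $N\to\infty$. The estimates of Brannan and Collins \cite{BC} and of Brannan, Vergnioux and Youn \cite{BVY} give the explicit value
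\[ C_N=(1-q^2)^{-1}\prod_{s\ge1}(1-q^{2s})^{-3},\qquad q+q^{-1}=N,\quad q<1. \]

In this article we remove the factor $C_N$. We prove that there is an absolute constant $N_0$ such that, in the orthogonal and in the unitary case,
\[ K_n=n+1\qquad\text{for all $N\ge N_0$ and all $n$.} \]
This cannot be obtained term by term, because the operators in Haagerup's decomposition may now have norm larger than $\nm f_2$. Instead we show that when some of them are too large on a pair of vectors, they fail to add up coherently, and that the loss exceeds the gain.

\bigskip

The first section fixes the notation and contains the facts we need about Jones--Wenzl projections. In the second section we express the size of each of the $n+1$ terms by means of an operator $W$ which exchanges the ends of two words. The third section shows that $W$ is almost local and expands it for large $N$.

The main result is Theorem~\ref{thm:main}, in the fourth section. There we also treat arbitrary $N\ge3$, obtaining in the orthogonal case $K_1=2$ and $K_n\le 2+(n-1)/(1-q^2)$. For $N=3$ this lowers the factor in front of $n+1$ from about $2.03$ to less than $1.18$. The last section gives the application to Sobolev norms.

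\bigskip

We end with a word on what is not proved. The constant $N_0$ is effective, but it is large and we have not computed it. We expect that $K_n=n+1$ for all $N\ge3$. For $N<N_0$ this remains open, apart from the orthogonal case with $n=1$.

\section{Notation}

We fix $N\ge3$ and $0<q<1$ with $q+q^{-1}=N$, so that $1/q\le N\le 2/q$. We put $[k]=(q^{-k}-q^k)/(q^{-1}-q)$. The symbols $C$ and $O(\cdot)$ refer to \emph{absolute} constants, independent of $N$, of $n$ and of all words. For matrices, $\nm\cdot$, $\nm\cdot_1$, $\nm\cdot_2$ are the operator, trace and Hilbert--Schmidt norms. Scalar products are linear in the first variable.

We consider either $A_o(Q)$ with $Q\in U(N)$ and $Q\bar Q=\pm I_N$, or $A_u(I_N)$. Up to isomorphism these are the unimodular cases of \cite{Ver}. On the reduced $C^*$-algebra, $\nm\cdot_2$ is the norm given by the Haar state, which is a trace.

We recall Banica's description of the corepresentations \cite{Ban96,Ban97}. We use words in one letter $U=\bar U$ in the orthogonal case, and in two letters $U,\bar U$ in the unitary case. The word $\bar w$ is obtained from $w$ by reversing it and conjugating its letters. A subword always consists of consecutive letters, and a word is \emph{alternating} if adjacent letters are conjugate.

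The tensor product of the letters of $w$ acts on $H^w=(\CC^N)^{\ot|w|}$, whose factors we call \emph{sites}. There are anti-unitaries $j_w:H^w\to H^{\bar w}$, defined letter by letter, such that $j_{\bar w}j_w=\pm1$ and $t_w=\sum e_i\ot j_we_i$ is invariant, where $(e_i)$ is an orthonormal basis. For $A\in B(H^w)$ we put $\tilde A=j_wA^*j_w^{-1}$. This transposition is linear, involutive and anti-multiplicative, and it preserves traces, positivity and norms.

Let $H_w\subset H^w$ be the space of vectors killed by all contractions $t^*$ of two adjacent conjugate letters. These spaces carry the irreducible corepresentations $u^w$. We write $p_w$ for the projection onto $H_w$, and $d_w=\dim H_w$, $\tau_w=p_w/d_w$. We have $\tilde p_w=p_{\bar w}$. If $w$ is alternating, $p_w$ is the Jones--Wenzl projection and $d_w=[|w|+1]$. In general $p_w$ is the tensor product of the projections of the maximal alternating subwords.

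The product $u^x\ot u^y$ is the direct sum of the $u^z$ over all decompositions
\begin{equation}\label{eq:tripod}
x=w_1w_2,\qquad y=\bar w_2w_3,\qquad z=w_1w_3 .
\end{equation}
The corresponding non-zero intertwiner is $v=(p_x\ot p_y)(1\ot t_{w_2}\ot1)p_z$, and we put
\[ \theta=\Tr v^*v,\qquad \kappa=\sqrt{d_xd_yd_z}\,/\,\theta . \]
By unimodularity, the partial trace of an intertwiner over its first or last factor is an intertwiner. Schur's lemma therefore gives
\begin{equation}\label{eq:schur}
v^*v=\theta\tau_z,\qquad \Tr_y vv^*=\theta\tau_x,\qquad \Tr_x vv^*=\theta\tau_y .
\end{equation}
For the same reason the partial trace of $\tau_w$ onto a subword $w'$ is $\tau_{w'}$.

For $a\in B(H_w)$ put $u(a)=\sqrt{d_w}\,(\Tr\ot\mathrm{id})((a\ot1)u^w)$. This extends to the algebraic direct sum $\bigoplus B(H_w)$, with $\nm{u(a)}_2=\nm a_2$. The elements of \emph{length} $n$ are the $u(a)$ with $a\in\bigoplus_{|w|=n}B(H_w)$. Let $\chi_n$ be the sum of the characters of the words of length $n$, normalized in $2$-norm. The fusion rules give $\chi_1\chi_n=\chi_{n+1}+\chi_{n-1}$. So $\chi_1$ is semicircular on $[-2,2]$ and $\chi_n$ is its $n$-th Chebyshev polynomial. Evaluating at $2$ we get
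\begin{equation}\label{eq:lower}
\nm{\textstyle\sum\lambda_n\chi_n}\ge\sum(n+1)\lambda_n\quad\text{for finitely supported }\lambda_n\ge0 .
\end{equation}
In particular $K_n\ge n+1$.

\bigskip

Consider a word cut in two, $w=w'w''$, and put $P=p_{w'}\ot p_{w''}$. Let $k,l$ be the numbers of letters before and after the cut in the maximal alternating subword which straddles it, with $k=l=0$ if there is none. For $m\le\min(k,l)$ let $t_m^*$ be the contraction of the $m$ sites before the cut with the $m$ sites after it, and $E_m=t_mt_m^*$.

The first point below is known in Temperley--Lieb theory (see \cite{FK} for expansions of this kind), and the second is a variant of an estimate in the appendix of \cite{VV}. We include the proofs.

\begin{lemma}\label{lem:JW}
\begin{enumerate}
\item We have $p_w=\sum_m\pi_mPE_mP$, where $\pi_m=0$ for $m>\min(k,l)$ and otherwise
\[ \pi_m=(-1)^mq^{m^2}\prod_{i=0}^{m-1}\frac{(1-q^{2(k-i)})(1-q^{2(l-i)})}{(1-q^{2(i+1)})(1-q^{2(k+l-i)})}. \]
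In particular $\pi_0=1$, $|\pi_m|\le Cq^{m^2}$, and $\pi_1=-q+O(q^3)$ if $k,l\ge1$.
\item Let $R\ge0$. Let $p'$ and $\pi'_m$ be attached to a subword containing $R$ letters on each side of the cut, or as many as there are. Then
\[ |\pi_m-\pi'_m|\le Cq^{(m-1)^2+2R+1}\qquad(m\ge1). \]
For any Hilbert spaces $K',K''$ and any unit vector $\ph\in(K'\ot H_{w'})\ot(H_{w''}\ot K'')$ we have $\nm{(p'-p_w)\ph}\le Cq^R$. If $\ph$ is \emph{split}, that is, an elementary tensor for this bracketing, then $\nm{(p'-p_w)\ph}\le Cq^{R+1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $w$ is alternating, and we index spaces by lengths. Write $\psi$ for the contractions $H_k\ot H_l\to H_{k-1}\ot H_{l-1}$, so that $PE_mP=\psi^{*m}\psi^m$ and $\ker\psi=H_{k+l}$. Wenzl's recursion \cite{Wen} reads $p_k=p_{k-1}-\frac{[k-1]}{[k]}p_{k-1}tt^*p_{k-1}$. Applied on both sides of the cut, it gives
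\[ [k][l]\,\psi\psi^*=[k+l]+[k-1][l-1]\,\psi^*\psi\quad\text{on }H_{k-1}\ot H_{l-1}. \]
By iteration,
\[ [k][l]\,\psi\psi^{*m}=[m][k+l-m+1]\,\psi^{*(m-1)}+[k-m][l-m]\,\psi^{*m}\psi . \]
The stated coefficients satisfy $[m][k+l-m+1]\pi_m=-[k-m+1][l-m+1]\pi_{m-1}$. Hence the self-adjoint operator $\sum\pi_m\psi^{*m}\psi^m$ takes its values in $\ker\psi$. It is the identity there, so it equals $p_w$.

2. For $m\le R$ the product formula gives $|\pi_m-\pi'_m|\le Cq^{m^2+2(R+1-m)}$, and for $m>R$ we use $|\pi_m|,|\pi'_m|\le Cq^{m^2}$. Since $p_w\le p'$ we have
\[ \nm{(p'-p_w)\ph}^2=\sum_{m\ge1}(\pi'_m-\pi_m)\nm{t_m^*\ph}^2 . \]
Now $\nm{t_m^*\ph}^2\le N^m$ in general, and $\nm{t_m^*\ph}\le1$ for split $\ph$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Products of coefficients}

\subsection{Haagerup's decomposition}

We fix $n\ge1$, and for $0\le r\le n$ we write $r'=n-r$. Given $b,c\in\bigoplus B(H_w)$, define $\omega_r\in\bigoplus_{|x|=n}B(H_x)$ as follows. In the notation \eqref{eq:tripod} with $|w_1|=r$, its component at $x$ is
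\begin{equation}\label{eq:omega}
\sum_{w_3}\kappa\,\Tr_y\big((1\ot b_y)vc_zv^*\big)=\sum_{w_3}\kappa\,p_xM(c_z,b_y)p_x .
\end{equation}
Here $M$ is the bilinear map such that $M(c_1\ot c_3,b_2\ot b_3)=\Tr(b_3c_3)\,c_1\ot\tilde b_2$, where $c_1$, $b_2$ act on $H^{w_1}$, $H^{\bar w_2}$ and $b_3,c_3$ act on $H^{w_3}$. Decomposing $u^x\ot u^y$ by means of the isometries $\sqrt{d_z/\theta}\,v$, we find for $u(a)$ of length $n$
\[ \ip{u(a)u(b),u(c^*)}=\Lambda(a,b,c):=\sum\kappa\Tr\big((a_x\ot b_y)vc_zv^*\big)=\sum_{r=0}^n\Tr(a\omega_r). \]

A single term can exceed $1$. For instance, take unit vectors with $e\ot e'\in H_{U\bar U}$, and let $a,b,c$ be the projections onto $e$, $e'$ and $e\ot e'$. Then $\Tr(a\omega_1)=N/\sqrt{N^2-1}$.

\begin{lemma}\label{lem:reduc}
$K_n$ is the supremum of $\nm{\sum_r\omega_r}_2$ over $\nm b_2=\nm c_2=1$. The supremum is unchanged if $b,c$ are required to be positive and supported on words longer than any prescribed integer.
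\end{lemma}

\begin{proof}
The first assertion is clear. For any word $w$ and any $\xi$ we have $\nm\xi_2^2=\sum_j\nm{\xi u^w_{1j}}_2^2$, because the Haar state is a trace. Apply this to $\xi=u(b)$ and to $u(a)\xi$, with $w$ very long. It shows that $\nm{u(a)}$ can be computed on vectors supported on long words. Finally, polar decomposition and the Cauchy--Schwarz inequality give $|\Lambda(a,b,c)|^2\le\Lambda(|a|,|b|,|c^*|)\,\Lambda(|a^*|,|b^*|,|c|)$.
\end{proof}

\subsection{The exchange operator}

Fix $r$. We work on the direct sum of the \emph{blocks} $H^z\ot H^y$ with $|z|\ge r$ and $|y|\ge r'$, and we call the two factors the first and second \emph{chain}. The first $r$ sites of the first chain and the first $r'$ sites of the second chain are the \emph{heads}. The remaining sites are the \emph{tails}. Let $\Pi=\bigoplus p_z\ot p_y$, and let $X$ be the symmetry which exchanges the tails.

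Write $w_1,\bar w_2$ for the words on the heads and $x=w_1w_2$. For $A=\bigoplus A_x$ with $A_x\in B(H^x)$, let $A^\Gamma$ be obtained by transposing the factor $B(H^{w_2})$. It acts on the heads and commutes with $X$. With $p=\bigoplus p_x$ we define
\[ W=\Pi Xp^\Gamma\Pi . \]

For matrix units $e_{ij}$ on the last $m$ sites of $w_1$ we have $E_m=\sum e_{ij}\ot\tilde e_{ji}$. So $F_m=E_m^\Gamma$ exchanges the last $m$ sites of the two heads. The map $X_m=XF_m$ exchanges what follows site $r-m$ in the first chain with what follows site $r'-m$ in the second. Lemma~\ref{lem:JW}, applied to $x$, gives
\begin{equation}\label{eq:W}
W=\sum_m\pi_m\,\Pi X_m\Pi .
\end{equation}
Thus $W$ is self-adjoint, $W=\Pi X\Pi+O(q)$, and the two chains play symmetric roles.

The operator $W$ maps the block $(z,y')=(w_1w_3,\bar w_2w_3')$ to the block $(z',y)=(w_1w_3',\bar w_2w_3)$. Let $v',\theta',\kappa'$ be attached to $(x,y',z')$. We define a positive operator $\gamma$, scalar on each block, by
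\[ \gamma(z,y')^2=\frac{d_xd_zd_{y'}}{\theta\theta'},\qquad\text{so that}\quad\gamma(z,y')\gamma(z',y)=\kappa\kappa' . \]

\begin{lemma}\label{lem:exch}
Let $T=\bigoplus T_x$ with $T_x\in B(H^x)$.
\begin{enumerate}
\item Let $b,c$ be positive and supported on words of length at least $n$, and put $\zeta=\gamma\,(c\ot b)$. Then $\Tr(T\omega_r^2)=\Tr(X(pTp)^\Gamma\zeta W\zeta)$. In particular $\nm{\omega_r}_2^2=\Tr(W\zeta W\zeta)$.
\item For $\mu\in B(H_z)$ and $\nu\in B(H_y)$,
\[ \Tr(W^2\gamma^2(\mu\ot\tau_y))=\Tr\mu,\qquad\Tr(W^2\gamma^2(\tau_z\ot\nu))=\Tr\nu . \]
\item $\Tr(WX(pTp)^\Gamma\gamma^2(\tau_z\ot\tau_y))=\Tr(T\tau_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A,B\in B(H^x)$ and arbitrary operators $c,b,c',b'$ on $H^z,H^y,H^{z'},H^{y'}$ we have
\begin{equation}\label{eq:cross}
\Tr\big(A\,M(c,b)\,B\,M(c',b')\big)=\Tr\big(XA^\Gamma(c\ot b')\,XB^\Gamma(c'\ot b)\big).
\end{equation}
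Indeed, for elementary tensors, with $A=A_1\ot\tilde A_2$ and $B=B_1\ot\tilde B_2$, both sides equal
\[ \Tr(A_1c_1B_1c_1')\,\Tr(A_2b_2'B_2b_2)\,\Tr(b_3c_3)\,\Tr(b_3'c_3'). \]
Take $A=pTp$ and $B=p$, multiply by $\kappa\kappa'$ and sum over all words. This gives the first point, since $\omega_r$ is positive.

Now take $(c,b,c',b')=(\mu,p_y,p_{z'},\nu)$ in \eqref{eq:cross}, with $\nu\in B(H_{y'})$. We get
\[ \Tr(WX(pTp)^\Gamma(\mu\ot\nu))=\Tr(T\alpha\beta), \]
where $\alpha=\Tr_y(v\mu v^*)$ and $\beta=\Tr_{y'}((1\ot\nu)v'v'^*)$. By \eqref{eq:schur}, $\Tr\alpha=\theta\Tr\mu/d_z$ and $\Tr\beta=\theta'\Tr\nu/d_{y'}$. Moreover $\alpha$ is a multiple of $\tau_x$ if $\mu=\tau_z$, and $\beta$ is a multiple of $\tau_x$ if $\nu=\tau_{y'}$. The other two points follow.
\end{proof}

\section{Estimates on the exchange operator}

In this section and in Section~\ref{sec:large} we assume that $q$ is smaller than a suitable absolute constant.

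For $R\ge1$ we \emph{truncate} a pair of words by keeping the last $R$ sites of each head and the first $R$ sites of each tail, or as many as there are. Let $\Pi_R$, $p_R$, $\gamma_R$ be attached to the truncated words, acting trivially on the other sites, and put $W_R=\Pi_RXp_R^\Gamma\Pi_R$. Then $XW_R$ preserves the blocks and only involves the retained sites. We have $\Pi\le\Pi_{R+1}\le\Pi_R$, and on any given block $W_R=W$ and $\gamma_R=\gamma$ for large $R$.

\subsection{Product vectors}

A \emph{product vector} is a vector $\ph_1\ot\ph_2$ in a block $H^z\ot H^y$. We need three operators, each of which is zero if a site is missing or if the condition on the letters fails:
\begin{itemize}
\item $F$ exchanges site $r$ of the first chain and site $r'$ of the second, if their letters are equal.
\item $E'$ is $tt^*$ on site $r$ of the first chain and site $r'+1$ of the second, if their letters are conjugate.
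\item $E''$ is $tt^*$ on site $r'$ of the second chain and site $r+1$ of the first, if their letters are conjugate.
\end{itemize}
Any contraction of sites of $\ph_1$ with sites of $\ph_2$ has norm at most $\nm{\ph_1}\nm{\ph_2}$. So the coefficients of $F$, $E'$, $E''$, $E'E''$ between unit product vectors are bounded by $1$.

\begin{lemma}\label{lem:prod}
Let $\ph,\ph',\psi$ be unit product vectors in the same block, with $\ph,\ph'$ in the range of $\Pi$.
\begin{enumerate}
\item $\nm{W\ph-X\ph}\le C\sqrt q$ and $\nm{W^2\ph-\ph}\le C\sqrt q$.
\item $|\ip{W\ph-X\ph,X\psi}|\le Cq$ and $|\ip{W^2\ph-\ph,\psi}|\le Cq$.
\item $\ip{W^2\ph,\ph'}=\ip{(1+q^2F^2-q(2F+E'+E'')+q^2E'E'')\ph,\ph'}+O(q^{5/2})$.
\item $\gamma^2=1+O(q^2)$.
\end{enumerate}
The same holds for $W_R,\Pi_R,\gamma_R$, uniformly in $R$.
\end{lemma}

\begin{proof}
We treat $W$. For $W_R$ the discarded sites are absorbed in the spaces $K',K''$ of Lemma~\ref{lem:JW}. Each chain of $X_m\ph$ is split at the place of the exchange, so that lemma gives
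\begin{equation}\label{eq:split}
\nm{(1-\Pi)X_m\ph}\le C\sqrt q,\qquad\nm{(\Pi_1-\Pi)X\ph}\le Cq^{3/2}.
\end{equation}

1. This follows from \eqref{eq:split} and $W=\Pi X\Pi+O(q)$.

2. Let $P\ge\Pi$ be the product of the four projections attached to the heads and the tails. It commutes with $X$, and the first bound of \eqref{eq:split} with $m=0$ also holds for the product vector $P\psi$. Hence
\[ \ip{(1-\Pi)X\ph,X\psi}=\ip{(1-\Pi)X\ph,(1-\Pi)XP\psi}=O(q), \]
which gives the first estimate. For the second, note that $\Pi\psi$ is a product vector, write
\[ \ip{W^2\ph-\ph,\psi}=\ip{W\ph,W\Pi\psi}-\ip{X\ph,X\Pi\psi}, \]
and expand $W=X+(W-X)$.

3. By \eqref{eq:W} we have $W\ph=\Pi X\ph+\pi_1\Pi X_1\ph+O(q^4)$, and $\pi_1=-qF^2+O(q^3)$. Expand $\Pi$ on both chains with Lemma~\ref{lem:JW}. All the contractions which appear are between $\ph_1$ and $\ph_2$, or between $\ph_1'$ and $\ph_2'$, so
\[ \ip{\Pi X\ph,X\ph'}=\ip{(1-qE'-qE''+q^2E'E'')\ph,\ph'}+O(q^3). \]
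If $F=0$ we are done. Otherwise \eqref{eq:split} gives $\ip{\Pi X_1\ph,X_1\ph'}=\ip{\ph,\ph'}+O(q)$. In each chain of $X_1\ph'$, the last site of the head and the first site of the tail are adjacent sites of one chain of $\ph'$. Thus $\Pi_1X_1\ph'=X_1\ph'$, and \eqref{eq:split} gives
\[ \ip{\Pi X\ph,X_1\ph'}=\ip{X\ph,X_1\ph'}+O(q^{3/2})=\ip{F\ph,\ph'}+O(q^{3/2}). \]
The other cross term is symmetric. Adding the four terms proves the claim.

4. By Lemma~\ref{lem:exch}, $\gamma^{-2}=\Tr(W^2(\tau_z\ot\tau_y))$. The state $\tau_z\ot\tau_y$ is a mixture of product vectors, and $F,E',E''$ have expectation at most $1/N$ in it. It remains to apply 3.
\end{proof}

\subsection{Locality}

\begin{lemma}\label{lem:trunc}
The quantities $\nm{(W_{R+1}-W_R)\Pi_{R+1}}$, $\nm{(W_{R+1}^2-W_R^2)\Pi_{R+1}}$ and $|\gamma_{R+1}^2-\gamma_R^2|$ are at most $Cq^R$.
\end{lemma}

\begin{proof}
Use \eqref{eq:W} for both truncations. By Lemma~\ref{lem:JW}, the change in the coefficients contributes $O(q^{2R+1})$, and $\nm{(\Pi_R-\Pi_{R+1})X_m\Pi_{R+1}}\le Cq^{R-m}$ for $m\le R$. As $\sum q^{m^2+R-m}\le Cq^R$, the first bound follows. The second follows from
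\[ W_{R+1}^2-W_R^2=(W_{R+1}-W_R)W_{R+1}+W_R(W_{R+1}-W_R), \]
and the third from $\gamma_R^{-2}=\Tr(W_R^2(\tau_z\ot\tau_y))$.
\end{proof}

We extend every word by infinitely many blank letters, each with space $\CC$. An element $\mu\in\bigoplus B(H_w)$ then has a \emph{marginal} $\mu_I$ on each finite interval $I$ of sites. It is obtained by tracing out the other sites and summing over the words which agree on $I$. It lies again in a sum of spaces $B(H_w)$, and $\nm{\mu_I}_1\le\nm{\mu_J}_1$ if $I\subset J$. We write $\mu_s$ for the marginal on the single site $s$. For $L\ge0$ we put
\[ I(R,L)=[r-R+1,\,r+R+L],\qquad J(R,L)=[r'-R+1,\,r'+R+L], \]
both intersected with $[1,\infty[$.

\begin{lemma}\label{lem:local}
Let $L\ge0$ and $q^{5/2}\le\varepsilon\le1$. For $R\ge1$ let $B_R$ be a block-preserving operator which only involves the sites $I(R,L)$ of the first chain and $J(R,L)$ of the second. Suppose that on each block $B_R=B$ for large $R$, and that for unit product vectors $\ph,\ph'$ of a same block
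\begin{align*}
|\ip{B_R\ph,\ph'}|&\le C\varepsilon&&\text{if $\ph,\ph'$ are in the range of $\Pi_R$,}\\
|\ip{(B_{R+1}-B_R)\ph,\ph'}|&\le C(2q)^{(R-1)/2}&&\text{if $\ph,\ph'$ are in the range of $\Pi_{R+1}$.}
\end{align*}
Then for $\mu,\nu\in\bigoplus_{|w|\ge n}B(H_w)$ we have
\[ |\Tr(B(\mu\ot\nu))|\le C\varepsilon\sum_{R\ge1}20^{-R}\nm{\mu_{I(R,L)}}_1\nm{\nu_{J(R,L)}}_1 . \]
\end{lemma}

\begin{proof}
Write $B=\sum_{R\ge1}(B_R-B_{R-1})$ with $B_0=0$. The contribution of the $R$-th term only depends on the two marginals in the statement. Take their singular value decompositions, and complete the singular vectors by fixed unit vectors on the other sites. This produces product vectors in the range of $\Pi_R$. So the contribution is at most the product of the two trace norms times $C\min(\varepsilon,(2q)^{(R-2)/2})$. For $R<16$ we have $\varepsilon\le C\varepsilon20^{-R}$. For $R\ge16$ and $2q\le20^{-4}$ we have $(2q)^{(R-2)/2}\le(2q)^{3+R/4}\le8\varepsilon20^{-R}$.
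\end{proof}

\section{The optimal constant}

\subsection{The case of large $N$}\label{sec:large}

Let $b,c$ be positive and supported on words of length at least $n$, with $\nm b_2=\nm c_2=1$. Consider the density matrices $\mu=c^2$, $\nu=b^2$ and $\rho=\mu\ot\nu$. For each $r$ we have the operators $W$, $\gamma$, $\zeta$ of Lemma~\ref{lem:exch}, with $\zeta^2=\gamma^2\rho$. Put
\[ \Phi_r=\Tr(W^2\gamma^2\rho),\qquad\epsilon_r=\nm{W\zeta-\zeta W}_2 . \]
That lemma gives $\nm{\omega_r}_2^2=\Phi_r-\frac12\epsilon_r^2$, and in particular $\nm{\omega_r}_2\le C$. (The term $\frac12\epsilon_r^2$ is a skew information in the sense of Wigner and Yanase \cite{WY}.) If $\bar\omega$ is the mean of the $\omega_r$, we obtain
\begin{equation}\label{eq:master}
\frac{\nm{\sum_r\omega_r}_2^2}{n+1}=\sum_{r=0}^n\Phi_r-\delta^2,\quad\text{where}\quad
\delta^2=\sum_{r=0}^n\Big(\tfrac12\epsilon_r^2+\nm{\omega_r-\bar\omega}_2^2\Big).
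\end{equation}
Our aim is thus to prove that $\sum_r(\Phi_r-1)\le\delta^2$.

Put $\mu^\natural=\sum_w\Tr(p_w\mu)\tau_w$ and $\mu^\circ=\mu-\mu^\natural$, and similarly for $\nu$. These operations commute with taking marginals. With $\rho^\natural=\mu^\natural\ot\nu^\natural$ we have
\begin{equation}\label{eq:diff}
\rho-\rho^\natural=\mu^\circ\ot\nu+\mu^\natural\ot\nu^\circ .
\end{equation}
For $L\ge1$ we measure the size of $\mu^\circ$ and $\nu^\circ$ by
\begin{align*}
\Sigma_L^2&=\sum_{s=1}^n\Big(\nm{\mu^\circ_{[s,s+L-1]}}_2^2+\nm{\nu^\circ_{[s,s+L-1]}}_2^2\Big),\\
\Delta_L^2&=\sum_{s=1}^n\Big(\nm{\mu^\circ_{[s,s+L-1]}}_1^2+\nm{\nu^\circ_{[s,s+L-1]}}_1^2\Big),
\end{align*}
and we put $\Delta=\sup_{L}2^{-L}\Delta_L$, which is finite. The error terms will involve
\[ e_r(L)=\sum_{R\ge1}20^{-R}\Big(\nm{\mu^\circ_{I(R,L)}}_1+\nm{\nu^\circ_{J(R,L)}}_1\Big). \]
The interval $I(R,L)$ lies in the interval of length $2R+L$ starting at $\max(1,r-R+1)\in[1,n]$. As $r$ varies, each starting point occurs at most $R+1$ times. The same holds for $J(R,L)$, hence
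\begin{equation}\label{eq:windows}
\sum_r\Big(\nm{\mu^\circ_{I(R,L)}}_1^2+\nm{\nu^\circ_{J(R,L)}}_1^2\Big)\le(R+1)16^R4^L\Delta^2 .
\end{equation}
By Minkowski's inequality it follows that
\begin{equation}\label{eq:err}
\Big(\sum_re_r(L)^2\Big)^{1/2}\le C2^L\Delta .
\end{equation}

The first lemma shows that $\sum(\Phi_r-1)$ is negative at first order in $q$, provided certain marginals agree.

\begin{lemma}\label{lem:expand}
We have $\sum_r(\Phi_r-1)\le-q\Sigma_1^2+q\Theta^2+q^2\Sigma_2^2+Cq^{5/2}\Delta^2$, where
\[ \Theta^2=\sum_{s=1}^n\nm{\mu_s^\circ-\tilde\nu^\circ_{n-s+1}}_2^2+\sum_{r=1}^{n-1}\nm{\mu_r^\circ-\nu^\circ_{n-r}}_2^2 . \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exch}.2 we have $\Phi_r-1=\Tr(W^2\gamma^2(\mu^\circ\ot\nu^\circ))$. Put
\[ B=\gamma^2(W^2-1-q^2F^2)+q(2F+E'+E'')-q^2E'E'', \]
and define $B_R$ in the same way with $W_R,\gamma_R$. By Lemmas~\ref{lem:prod} and~\ref{lem:trunc}, Lemma~\ref{lem:local} applies with $L=0$ and $\varepsilon=q^{5/2}$. Using \eqref{eq:windows} we get
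\[ \sum_r|\Tr(B(\mu^\circ\ot\nu^\circ))|\le Cq^{5/2}\Delta^2 . \]
The operator $\gamma^2(1+q^2F^2)$ is scalar on each block, so it pairs to zero with $\mu^\circ\ot\nu^\circ$. The pairings with $F$, $E'$, $E''$ and $E'E''$ are respectively
\[ \Tr(\mu_r^\circ\nu_{r'}^\circ),\quad\Tr(\mu_r^\circ\tilde\nu_{r'+1}^\circ),\quad
\Tr(\mu_{r+1}^\circ\tilde\nu_{r'}^\circ),\quad\Tr(\mu_{[r,r+1]}^\circ\tilde\nu_{[r',r'+1]}^\circ), \]
where the terms involving a site $0$ are absent. The last pairings sum to at most $\Sigma_2^2$. The pairings with $2F+E'+E''$ sum to
\[ 2\sum_{s=1}^n\Tr(\mu_s^\circ\tilde\nu^\circ_{n-s+1})+2\sum_{r=1}^{n-1}\Tr(\mu_r^\circ\nu^\circ_{n-r}). \]
This is at least $\Sigma_1^2-\Theta^2$, because $2\Tr(AA')=\nm A_2^2+\nm{A'}_2^2-\nm{A-A'}_2^2$ for self-adjoint $A,A'$.
\end{proof}

The next two lemmas extract information on the marginals from the two parts of $\delta$. It is essential that their error terms vanish when $\mu^\circ=\nu^\circ=0$.

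\begin{lemma}\label{lem:factor}
\begin{enumerate}
\item For $1\le r\le n$, $L\ge1$ and $J=[r'+1,r'+L]$,
\[ \nm{\mu^\circ_{[r,r+L]}-\mu^\circ_r\ot\nu_J-\mu_r^\natural\ot\nu_J^\circ}_1\le C\epsilon_r+C\sqrt q\,e_r(L). \]
The same holds with the two chains exchanged, for $1\le r'\le n$.
\item For $0\le r\le n$, $\ \nm{\mu^\circ_{r+1}-\nu^\circ_{r'+1}}_1\le C\epsilon_r+Cq\,e_r(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[r,r+L]$ in the first case, and $I=\{r+1\}$, $L=0$ in the second. Let $T$ be a block-preserving operator on the sites $I$ of the first chain. Assume that $\nm T\le1$ and that $\Tr(T\tau_w)=0$ for every word $w$ on $I$. Put $G=(WTW-W^2T)\gamma^2$. Then
\[ |\Tr(G\rho)|=|\Tr(WT(W\zeta^2-\zeta^2W))|\le C\epsilon_r . \]

We claim that $\Tr(G\rho^\natural)=0$. Both $W(\tau_z\ot\tau_y)W$ and $(\tau_z\ot\tau_y)W^2$ are multiples of the restriction of $W^2$ to a single block. By Lemma~\ref{lem:exch}.2, the partial trace of such a restriction over the second chain is a multiple of some $\tau_{z'}$. This pairs to zero with $T$.

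Now put $B=G-(XTX-T)$, and define $B_R$ with $W_R,\gamma_R$. We have
\[ W_RTW_R=(XW_R)^*(XTX)(XW_R),\qquad W_R^2=(XW_R)^*(XW_R), \]
so $B_R$ only involves the sites $I(R,L)$ and $J(R,L)$. Its increments are controlled by Lemma~\ref{lem:trunc}. For unit product vectors in the range of $\Pi_R$, Lemma~\ref{lem:prod}.4 gives
\begin{align*}
\ip{B_R\ph,\ph'}={}&\ip{TW_R\ph,W_R\ph'}-\ip{TX\ph,X\ph'}\\
&-\ip{T\ph,W_R^2\ph'-\ph'}+O(q^2).
\end{align*}
This is $O(\sqrt q)$ by Lemma~\ref{lem:prod}.1. If $I$ is a single site, then $T\ph$, $XTX\ph$ and $XT^*X\ph'$ are product vectors. Expanding $W_R=X+(W_R-X)$ and using Lemma~\ref{lem:prod}.2 then improves the bound to $O(q)$.

Lemma~\ref{lem:local} and \eqref{eq:diff} now give
\[ |\Tr((T-XTX)(\rho-\rho^\natural))|\le C\epsilon_r+C\varepsilon\,e_r(L), \]
with $\varepsilon=\sqrt q$ in the first case and $\varepsilon=q$ in the second. The left-hand side is $|\Tr(TY)|$, where $Y$ is the operator whose norm we want to bound. Every block of $Y$ has trace zero, so we may add a scalar to each block of $T$. Hence the condition $\Tr(T\tau_w)=0$ can be dropped at the cost of a factor $2$. We conclude by taking the supremum over $T$.
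\end{proof}

\begin{lemma}\label{lem:match}
For $1\le s\le n$,
\[ \nm{\mu_s^\circ-\tilde\nu^\circ_{n-s+1}}_2\le C\nm{\omega_s-\omega_{s-1}}_2+C\sum_{r\in\{s-1,s\}}\big(\epsilon_r+q\,e_r(0)\big). \]
\end{lemma}

\begin{proof}
Let $T$ act on site $s$ of the spaces $H^x$ by a traceless matrix depending only on the letter at that site, with $\nm T\le1$. Let $r\in\{s-1,s\}$. If $r=s$, then $T^\Gamma$ is $T$ on site $s$ of the first chain. If $r=s-1$, it is $\tilde T$ on site $n-s+1$ of the second chain.

Let $P=p_{w_1}\ot p_{w_2}$. We first show that
\begin{equation}\label{eq:pTp}
\nm{(pTp)^\Gamma-(PTP)^\Gamma}\le Cq .
\end{equation}
Write $PTP=T_1\ot T_2$ with contractions $T_1,T_2$. By Lemma~\ref{lem:JW},
\[ pTp=\sum\pi_m\pi_{m'}PE_m(T_1\ot T_2)E_{m'}P . \]
With matrix units $e_{ij}$ on $m'$ sites we have
\[ (E_m(T_1\ot T_2)E_{m'})^\Gamma=\sum_{i,j}(1\ot e_{ji}\tilde T_2)F_m(T_1e_{ij}\ot1). \]
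Since $\sum e_{ji}e_{ij}=N^{m'}$, the operator Cauchy--Schwarz inequality bounds the norm by $N^{m'}$. Taking adjoints, it is also bounded by $N^m$. Now \eqref{eq:pTp} follows, because
\[ \sum_{(m,m')\ne(0,0)}q^{m^2+m'^2}N^{\min(m,m')}\le Cq . \]
The same estimate holds for the truncated words. In particular the operators $(p_RTp_R)^\Gamma$ are uniformly bounded.

Put $G=WX(pTp)^\Gamma\gamma^2$. By Lemma~\ref{lem:exch} we have $\Tr(T\omega_r^2)=\Tr(G\rho)+O(\epsilon_r)$ and $\Tr(G\rho^\natural)=0$. We apply Lemma~\ref{lem:local}, with $L=0$ and $\varepsilon=q$, to
\[ B_R=W_RX(p_RTp_R)^\Gamma\gamma_R^2-T^\Gamma . \]
For the first hypothesis, the projections of the truncated heads fix $\ph$ and $XW_R\ph'$. So \eqref{eq:pTp} and Lemma~\ref{lem:prod} give
\[ \ip{B_R\ph,\ph'}=\ip{XT^\Gamma\ph,W_R\ph'-X\ph'}+O(q)=O(q), \]
as $T^\Gamma\ph$ is a product vector. For the second hypothesis, Lemma~\ref{lem:trunc} gives
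\[ \ip{(B_{R+1}-B_R)\ph,\ph'}=\gamma_{R+1}^2\ip{XA^\Gamma\ph,W_{R+1}\ph'}+O(q^R). \]
Here $A=P'(p_{R+1}Tp_{R+1}-p_RTp_R)P'$, and $P'$ is the analogue of $P$ for the truncation at $R+1$. By Lemma~\ref{lem:JW}, $\nm A\le Cq^R$. Let $\alpha,\beta$ be the density matrices of $\ph$ on the two truncated heads. Then
\[ \nm{A^\Gamma\ph}^2=\Tr\big(A(\alpha\ot1)A^*(1\ot\tilde\beta)\big)\le N^{R+1}\nm A^2\le C(2q)^{R-1}, \]
as required. We obtain
\[ \Tr(T\omega_r^2)=\Tr(T^\Gamma(\rho-\rho^\natural))+O(\epsilon_r+q\,e_r(0)). \]

The main term is $\Tr(T\mu_s^\circ)$ for $r=s$, and $\Tr(T\tilde\nu^\circ_{n-s+1})$ for $r=s-1$. Subtract the two estimates and use $\nm{\omega_s^2-\omega_{s-1}^2}_1\le C\nm{\omega_s-\omega_{s-1}}_2$. The result follows by taking for $T$ the operator $\mu_s^\circ-\tilde\nu^\circ_{n-s+1}$, normalized in $2$-norm.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$, and consider $A_u(I_N)$, or $A_o(Q)$ with $Q\in U(N)$ and $Q\bar Q=\pm I_N$. Then for every $n$ and every element $f$ of length $n$ in the reduced $C^*$-algebra,
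\[ \nm f\le(n+1)\nm f_2 , \]
and equality holds for $f=\chi_n$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. By \eqref{eq:lower}, Lemma~\ref{lem:reduc} and \eqref{eq:master}, it suffices to prove that $\sum_r(\Phi_r-1)\le\delta^2$. We bound in turn the quantities $\Delta$, $\Sigma_2$ and $\Theta$ of Lemma~\ref{lem:expand}.

Take $\ell^2$-norms over $r$ in Lemma~\ref{lem:factor}.1, for both chains, and use \eqref{eq:err}. The intervals $J$ start in $[1,n]$, so
\[ \Delta_{L+1}\le\Delta_1+\Delta_L+C\delta+C\sqrt q\,2^L\Delta\qquad(L\ge1). \]
Dividing by $2^{L+1}$ gives $\Delta\le\Delta_1+C\delta+(\frac12+C\sqrt q)\Delta$. Hence $\Delta\le C(\Delta_1+\delta)$ for small $q$. The marginals in $\Delta_1$ act on spaces of dimension at most $2N$, so $\Delta_1\le\sqrt{2N}\,\Sigma_1$. Therefore
\[ \sqrt q\,\Delta\le C(\Sigma_1+\delta). \]

Next we use Lemma~\ref{lem:factor}.1 with $L=1$. The $2$-norm is dominated by the trace norm, and density matrices have $2$-norm at most $1$. This gives
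\[ \Sigma_2\le C(\Sigma_1+\delta+\sqrt q\,\Delta)\le C(\Sigma_1+\delta). \]

The first sum in $\Theta^2$ is controlled by Lemma~\ref{lem:match}. For the second one we write
\[ \mu_r^\circ-\nu_{n-r}^\circ=(\mu_r^\circ-\tilde\nu^\circ_{n-r+1})+(\nu^\circ_{n-r+1}-\mu^\circ_{r+1})^\sim+(\mu^\circ_{r+1}-\tilde\nu^\circ_{n-r})^\sim , \]
and we use Lemma~\ref{lem:factor}.2 for the middle term. Thus
\[ \Theta\le C(\delta+q\Delta)\le C(\delta+\sqrt q\,\Sigma_1). \]

Inserting the three bounds in Lemma~\ref{lem:expand}, we obtain
\[ \sum_r(\Phi_r-1)\le(-q+Cq^{3/2})\Sigma_1^2+Cq\,\delta^2 . \]
This is at most $\delta^2$ when $q$ is smaller than an absolute constant.
\end{proof}

\subsection{The case of arbitrary $N$}

The first point below refines the computations of \cite{BC,BVY}. The second one is no longer a term by term estimate.

\begin{proposition}\label{prp:all}
Let $N\ge3$.
\begin{enumerate}
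\item In both cases, $K_n\le(n+1)(1-q^2)^{-1/2}\prod_{s\ge1}(1-q^{2s})^{-1}$.
\item In the orthogonal case, $K_1=2$ and $K_n\le2+(n-1)/(1-q^2)$ for $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We have $\nm{M(c_z,b_y)}_2\le\nm{c_z}_2\nm{b_y}_2$. So \eqref{eq:omega} and the Cauchy--Schwarz inequality give $\nm{\omega_r}_2\le\sup\kappa$ when $\nm b_2=\nm c_2=1$.

In the orthogonal case put $k_i=|w_i|$ and $k=k_1+k_2+k_3$. The value of the theta net \cite{KL} is $\theta=[k+1]!\prod_i[k_i]!/[k-k_i]!$. With $g_l=\prod_{s=1}^l(1-q^{2s})$ this gives
\begin{equation}\label{eq:kappa}
\kappa=\frac1{\sqrt{1-q^2}\;g_{k+1}}\prod_{i=1}^3\frac{g_{k-k_i}}{g_{k_i}}\sqrt{1-q^{2(k-k_i+1)}} .
\end{equation}
The sequence $g$ decreases and $k-k_i\ge k_{i+1}$, with indices modulo $3$. So the product is at most $1$.

Formula \eqref{eq:kappa} also holds in the unitary case. There $k_1,k_2,k_3$ are the lengths of the maximal alternating initial segments of $\bar w_1,w_2,w_3$, with $k_i$ replaced by $0$ if the first letter of that word is shared with neither of the other two. Indeed the rest of each word splits off as a tensor factor from the two projections in which it occurs. It thus contributes its dimension to both $\theta$ and $\sqrt{d_xd_yd_z}$.

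2. By Lemma~\ref{lem:reduc} we may let the minimal length in the supports of $b,c$ tend to infinity. The symbol $o(1)$ refers to this limit, and is uniform in $b,c$. Then $d_y/d_z=q^{2r-n}+o(1)$, and by \eqref{eq:kappa}
\[ \kappa=\kappa_{n,r}+o(1),\qquad\kappa_{n,r}=\sqrt{\frac{1-q^{2n+2}}{1-q^2}}\;\frac{g_n}{g_rg_{n-r}} . \]

For fixed $y$ the isometries $V=\sqrt{d_z/\theta}\,v$ have orthogonal ranges, and $\kappa\,vc_zv^*=\sqrt{d_xd_y/d_z}\,Vc_zV^*$. So for real weights $\lambda_r$ and $\nm a_2=1$,
\begin{align*}
\Big|\sum_r\lambda_r\Tr(a\omega_r)\Big|&\le\sum_y\nm{b_y}_2\Big(\sum_r\lambda_r^2\frac{d_xd_y}{d_z}\nm{c_z}_2^2\Big)^{1/2}\\
&\le\Big([n+1]\sum_r\lambda_r^2q^{2r-n}\Big)^{1/2}+o(1).
\end{align*}
Taking $\lambda_r=q^{2(n-r)}$ we get
\begin{equation}\label{eq:end}
\nm{\textstyle\sum_rq^{2(n-r)}\omega_r}_2\le1+q^2+\dots+q^{2n}+o(1).
\end{equation}
Replacing $u(a)$ by its adjoint exchanges $r$ and $n-r$, so the same bound holds for $\sum q^{2r}\omega_r$. For $n=1$ we add the two bounds and obtain $K_1\le2$.

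Now let $n\ge2$. Write $b=\sum e_{ij}\ot b^{ij}$ with respect to the first site, so that $\sum\nm{b^{ij}}_2^2=1$. For $r<n$ we have $M(c,b)=\sum M(c,b^{ij})\ot\tilde e_{ij}$, where the right-hand side refers to length $n-1$. Moreover $p_n\le p_{n-1}\ot1$ and
\[ (1-q^{2(n-r)})\kappa_{n,r}=\sqrt{(1-q^{2n})(1-q^{2n+2})}\;\kappa_{n-1,r}. \]
Applying the first assertion of Lemma~\ref{lem:reduc} at length $n-1$ to each pair $(b^{ij},c)$, we find
\[ \nm{\textstyle\sum_r(1-q^{2(n-r)})\omega_r}_2\le K_{n-1}+o(1). \]
Together with \eqref{eq:end} this gives $K_n\le K_{n-1}+1/(1-q^2)$.
\end{proof}

\section{Sobolev norms}

Property RD is stated in \cite{Ver} in terms of the norms $\nm f_{2,s}^2=\sum(n+1)^{2s}\nm{f_n}_2^2$, where $f_n$ is the component of length $n$ of $f$. Youn \cite{You} studied the critical exponent $s$ for free quantum groups. Theorem~\ref{thm:main} gives the exact constant for every admissible exponent, and in fact for every weight.

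\begin{corollary}
Let $N\ge N_0$ and let $(\lambda_n)$ be a sequence of positive numbers. The best constant $K\in\;]0,\infty]$ such that
\[ \nm f\le K\Big(\sum\lambda_n^2\nm{f_n}_2^2\Big)^{1/2} \]
for all finite sums $f=\sum f_n$ is $K=(\sum(n+1)^2\lambda_n^{-2})^{1/2}$. In particular, for $s>3/2$ the best constant in $\nm f\le K\nm f_{2,s}$ is $(\sum_{k\ge1}k^{2-2s})^{1/2}$.
\end{corollary}

\begin{proof}
The upper bound follows from $\nm f\le\sum(n+1)\nm{f_n}_2$ and the Cauchy--Schwarz inequality. For the lower bound, apply \eqref{eq:lower} to the partial sums of $\sum(n+1)\lambda_n^{-2}\chi_n$.
\end{proof}

\small
\begin{thebibliography}{BVY21}
\bibitem[Ban96]{Ban96} T.~Banica. Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 322 (1996), 241--244.
\bibitem[Ban97]{Ban97} T.~Banica. Le groupe quantique compact libre $U(n)$. \emph{Comm. Math. Phys.} 190 (1997), 143--172.
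\bibitem[BC18]{BC} M.~Brannan and B.~Collins. Highly entangled, non-random subspaces of tensor products from quantum groups. \emph{Comm. Math. Phys.} 358 (2018). arXiv:1612.09598.
\bibitem[Bo\.z99]{Boz} M.~Bo\.zejko. Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 2 (1999), 203--220.
\bibitem[Bra12]{Bra12} M.~Brannan. Quantum symmetries and strong Haagerup inequalities. \emph{Comm. Math. Phys.} 311 (2012). arXiv:1101.0033.
\bibitem[Bra14]{Bra14} M.~Brannan. Strong asymptotic freeness for free orthogonal quantum groups. \emph{Canad. Math. Bull.} 57 (2014). arXiv:1309.0772.
\bibitem[BVY21]{BVY} M.~Brannan, R.~Vergnioux and S.-G.~Youn. Property RD and hypercontractivity for orthogonal free quantum groups. \emph{Int. Math. Res. Not.} 2021, no.~2, 1573--1601. arXiv:1911.04682.
\bibitem[FK97]{FK} I.~Frenkel and M.~Khovanov. Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$. \emph{Duke Math. J.} 87 (1997), 409--480.
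\bibitem[Haa79]{Haa} U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50 (1979), 279--293.
\bibitem[KL94]{KL} L.~Kauffman and S.~Lins. \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}. Ann. of Math. Studies 134, Princeton, 1994.
\bibitem[Ver07]{Ver} R.~Vergnioux. The property of rapid decay for discrete quantum groups. \emph{J. Operator Theory} 57 (2007), 303--324. arXiv:2006.02122.
\bibitem[VV07]{VV} S.~Vaes and R.~Vergnioux. The boundary of universal discrete quantum groups, exactness, and factoriality. \emph{Duke Math. J.} 140 (2007), 35--84.
\bibitem[Wen87]{Wen} H.~Wenzl. On sequences of projections. \emph{C. R. Math. Rep. Acad. Sci. Canada} 9 (1987), 5--9.
\bibitem[WY63]{WY} E.~Wigner and M.~Yanase. Information contents of distributions. \emph{Proc. Nat. Acad. Sci. U.S.A.} 49 (1963), 910--918.
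\bibitem[You18]{You} S.-G.~Youn. Sobolev embedding properties on compact matrix quantum groups of Kac type. arXiv:1811.10511.
\end{thebibliography}

\end{document}
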